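\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sQ}{\mathsf{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
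\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The extension problem for critical groups of graph coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiner and Tseng showed that the critical group of a regular covering graph is an extension of the critical group of the base by that of a voltage graph, and that the extension splits at primes not dividing the number of sheets. We treat the remaining primes. For every voltage group we give a necessary and sufficient condition for splitting. For every covering, regular or not, we compute the middle group from the Laplacians of the base and of the voltage graph. At primes dividing the number of sheets exactly once, we determine which triples of groups occur. We do so in particular for double covers, and for voltage groups of any prime order.
\end{abstract}

\maketitle

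\section{Introduction}

Our subject is the way in which the critical group of a covering graph is assembled from two smaller groups. All graphs, including covering graphs, are finite and connected, and may have loops and multiple edges. We write $\ZZ/d$ for a cyclic group, reserving $\ZZ_p$ for the $p$-adic integers, and we write $K[d]$ for the $d$-torsion of an abelian group $K$.

For a graph $G=(V,E)$, let $X:=\ZZ^V/\ZZ\one$, where $\one$ is the all-ones vector, and let $Y\subset\ZZ^V$ consist of the vectors with coordinate sum zero. The Laplacian matrix gives an injection $L:X\to Y$, whose cokernel is the {\it critical group}
$$
K(G):=Y/LX .
$$
An $m$-sheeted covering $\tilde G\to G$ gives a map $\pi:\ZZ^{\tilde V}\to\ZZ^V$ that sums over fibers, and its transpose $\pi^t$. Tildes will mark objects attached to $\tilde G$. Set
$$
X_\beta:=\tilde X/\pi^tX,\qquad Y_\beta:=\tilde Y/\pi^tY,\qquad K(G_\beta):=Y_\beta/L_\beta X_\beta ,
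$$
where $L_\beta$ is induced by $\tilde L$. If the covering is regular with group $H$, and so is encoded by an $H$-voltage graph $G_\beta$, then $L_\beta$ and $K(G_\beta)$ are the {\it voltage graph Laplacian} and {\it voltage graph critical group} of Reiner and Tseng \cite[\S5]{RT}. We keep the notation for irregular coverings. Their main result \cite[Theorem 1.1]{RT} is that a regular covering has an exact sequence
\begin{equation}\label{ses}
0\to K(G_\beta)\to K(\tilde G)\overset{\pi}{\to}K(G)\to0
\end{equation}
whose $p$-primary part splits when $p\nmid|H|$. At the other primes the outer terms need not determine the middle one.

\begin{example}
Double covers are encoded by signed graphs. Consider these two signed graphs on vertices $1,2$.
\begin{itemize}
\item Take four positive edges from $1$ to $2$, and four negative loops at $1$. The cover is a path with edge multiplicities $4,8,4$, so $K(\tilde G)\cong\ZZ/4\oplus\ZZ/4\oplus\ZZ/8$.
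\item Take two positive and two negative edges from $1$ to $2$, and one negative loop at each vertex. The cover is $K_4$ with doubled edges, so $K(\tilde G)\cong\ZZ/2\oplus\ZZ/8\oplus\ZZ/8$.
\end{itemize}
Both have $K(G)\cong\ZZ/4$ and $K(G_\beta)\cong\ZZ/4\oplus\ZZ/8$. Only the first sequence splits.
\end{example}

The surjection in \eqref{ses} goes back to Berman \cite{Berman}; see also Baker and Norine \cite{BN}. Examples where it does not split appear in Wagner \cite{Wagner} and in \cite{RT}. Much of the later work concerns the order of the kernel. It has been expressed through $L$-functions by Hammer, Mattman, Sands and Valli\`eres \cite{HMSV}, and combinatorially, for actions that need not be free, by Meyer and Zakharov \cite{MZ} and by Vetluzhskikh and Zakharov \cite{VZ}. For abelian $H$, Kataoka \cite{Kataoka} studied the Fitting ideal of $K(\tilde G)$, and Aycock \cite{Aycock} its coinvariants. Gaudet et al.\ \cite{Gaudet} asked which groups with pairing come from a single graph. To our knowledge, it has not been determined when \eqref{ses} splits at a prime dividing $m$, nor which middle terms are possible. These are the questions we take up.

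After some preliminaries in Section~\ref{review}, Section~\ref{splitting} answers the first question for all $H$ and $p$. Let $P$ be the projective cover of the trivial $\ZZ_pH$-module $\FF_p$. Its rank over $\ZZ_p$ is a multiple of $|H|_p$, the $p$-part of $|H|$. One has $P=\ZZ_p$ if $p\nmid|H|$, and $P=\ZZ_pH$ if $H$ is a $p$-group.

\begin{theorem}\label{split-thm}
For a regular covering with group $H$ and any prime $p$, the following are equivalent.
\begin{enumerate}
\item[(a)] The $p$-primary part of \eqref{ses} splits as a sequence of abelian groups.
\item[(b)] $K(\tilde G)$ has an $H$-submodule isomorphic to $P\otimes_\ZZ K(G)$.
\item[(c)] $K(\tilde G)$ has an $H$-module direct summand isomorphic to $P\otimes_\ZZ K(G)$.
\end{enumerate}
In particular, splitting at $p$ forces $(\Syl_pK(G))^{|H|_p}$ to be a direct summand of the abelian group $K(\tilde G)$.
\end{theorem}

When $p\nmid|H|$ the image of $\pi^t$ satisfies (b), which recovers the splitting in \cite{RT}. We also show that the invariant factors of $K(\tilde G)$ and of $K(G)\oplus K(G_\beta)$ always agree up to a factor of $|H|$, and that this factor cannot be reduced for any $H$.

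Section~\ref{gluing} computes the middle term for an arbitrary covering. Since $\pi\pi^t=m$, the map $\pi$ induces maps $X_\beta\to X/mX$ and $Y_\beta\to Y/mY$. For $d\ge1$, let $\LL_d(G)$ and $\LL_d(G_\beta)$ be the images in $X/mX\oplus Y/mY$ of
$$
\{(x,f)\in X\oplus Y:Lx=df\}\qquad\text{and}\qquad\{(x,f)\in X_\beta\oplus Y_\beta:L_\beta x=df\}.
$$
The first depends only on $L$, and the second only on $L_\beta$.

\begin{theorem}\label{formula-thm}
For every covering and every $d\ge1$,
$$
\frac{|K(G)[d]|\cdot|K(G_\beta)[d]|}{|K(\tilde G)[d]|}=\bigl[\LL_d(G):\LL_d(G)\cap\LL_d(G_\beta)\bigr].
$$
These indices, together with $K(G)$ and $K(G_\beta)$, determine $K(\tilde G)$ up to isomorphism.
\end{theorem}

Section~\ref{once} uses this formula to list the possible middle terms when $p$ divides $m$ exactly once. Say that a covering {\it realizes} a triple $(A,M,K)$ of finite abelian $p$-groups if these are isomorphic to the Sylow $p$-subgroups of $K(G_\beta),K(\tilde G),K(G)$. Write $K\cong\bigoplus_{i=1}^r\ZZ/p^{\mu_i}$ with all $\mu_i\ge1$, and encode $M$ by the integers
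$$
\delta_k:=\log_p\frac{|K[p^k]|\cdot|A[p^k]|}{|M[p^k]|}\qquad(k\ge1).
$$
For $y\in\{0,\frac12,1,\frac32,\ldots\}$ put
$$
T(y):=\begin{cases}\ZZ/p^y&\text{if }y\in\ZZ,\\ \ZZ/p^{y-1/2}\oplus\ZZ/p^{y+1/2}&\text{otherwise.}\end{cases}
$$
We will consider decompositions, with an arbitrary complementary summand $C$, of the form
\begin{equation}\label{decomp}
A\cong T(y_1)\oplus\cdots\oplus T(y_r)\oplus C,\qquad y_1,\ldots,y_r>0.
\end{equation}
Given one, let $c$ be the number of nonintegral $y_i$ plus the minimal number of generators of $C$.

Given a list of $r$ points in the plane, let $\sO_k$ count those equal to $(k,k)$. Let $\sN_k,\sS_k,\sE_k,\sW_k$ count those lying due north, south, east and west of $(k,k)$, and let $\sQ_k$ count those in the open quadrants to its northwest and southeast. The basic inequalities are
\begin{equation}\label{ineq}
\sQ_k+\max(\sN_k,\sS_k)+\max(\sE_k,\sW_k)\ \le\ \delta_k\ \le\ \sQ_k+\sN_k+\sS_k+\sE_k+\sW_k+\sO_k
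\qquad\text{for all }k\ge1.
\end{equation}

\begin{theorem}\label{list-thm}
Let $p$ divide $m$ exactly once. For odd $p$, some $m$-sheeted covering realizes $(A,M,K)$ if and only if there is a decomposition \eqref{decomp} for which the points $(\mu_i,y_i)$ satisfy \eqref{ineq}. For $p=2$ the same holds with these further requirements:
\begin{enumerate}
\item[(i)] $c$ is odd, and $c=1$ if $m=2$;
\item[(ii)] $\delta_1-\sQ_1-\sS_1$ is even, and if $\sO_1=0$ then $\sE_1$ is even;
\item[(iii)] $\delta_k=\sQ_k$ whenever $\sN_k=\sS_k=\sE_k=\sW_k=0$ and either $\sO_k=1$ or $(k,\sO_k)=(1,2)$.
\end{enumerate}
\end{theorem}

The case $m=2$ supplies the one prime left undecided in the double cover theorem \cite[Theorem 1.2]{RT}. If $H$ has odd prime order $p$, then $A$ is a module over $\ZZ_p[\zeta]$, where $\zeta$ is a primitive $p$th root of unity \cite[\S6]{RT}. In that case we read \eqref{decomp} and $c$ over $\ZZ_p[\zeta]$, replacing each $\ZZ/p^j$ in $T(y)$ by $\ZZ_p[\zeta]/(1-\zeta)^j$.

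\begin{theorem}\label{cyclic-thm}
Let $p$ be odd and let $A$ be a finite $\ZZ_p[\zeta]$-module. Some regular covering with group $\ZZ/p$ realizes $(A,M,K)$ if and only if there is a decomposition \eqref{decomp} such that
\begin{enumerate}
\item[(i)] the points $\bigl(\mu_i,\frac{y_i}{p-1}\bigr)$ satisfy \eqref{ineq};
\item[(ii)] $c=1$, the module $C$ is zero or has odd length, and every odd integer occurs an even number of times among the $y_i$.
\end{enumerate}
\end{theorem}

These two theorems do for coverings what the Littlewood--Richardson rule does for arbitrary extensions of finite abelian $p$-groups \cite[Ch.~II]{Macdonald}.

\begin{example}
Return to $K=\ZZ/4$ and $A=\ZZ/4\oplus\ZZ/8$ with $m=2$. There are three decompositions with $c=1$, and each allows just one $M$:
$$
\begin{array}{c|c|c|c}
y_1&C&\text{nonzero }\delta_k&M\\ \hline
2&\ZZ/8&\text{none}&\ZZ/4\oplus\ZZ/4\oplus\ZZ/8\\
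5/2&0&\delta_2=1&\ZZ/2\oplus\ZZ/8\oplus\ZZ/8\\
3&\ZZ/4&\delta_2=\delta_3=1&\ZZ/2\oplus\ZZ/4\oplus\ZZ/16
\end{array}
$$
The groups $\ZZ/4\oplus\ZZ/32$ and $\ZZ/8\oplus\ZZ/16$ are also extensions of $K$ by $A$, but no double cover produces them.
\end{example}

Section~\ref{application} carries this out for all double covers with $\Syl_2K(G)$ cyclic. When $p^2\mid m$, Theorems~\ref{split-thm} and \ref{formula-thm} still apply, but we do not obtain a list of the possible triples. Nor do we obtain one for a prescribed voltage group of composite order.

\section{Review of coverings and their Laplacians}\label{review}

\subsection{Duality}

Put $J:=\pi^t\pi$. This matrix has an all-ones diagonal block for each fiber, and for a regular covering it acts as $\sum_{h\in H}h$. For any covering,
\begin{equation}\label{intertwine}
\pi\tilde L=L\pi,\qquad\tilde L\pi^t=\pi^tL,\qquad\pi\pi^t=m,
\end{equation}
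so $\tilde L$ commutes with $J$. The dot product makes $X$ and $Y$ dual lattices. Hence $K(G)$ carries the perfect pairing $f\cdot L^{-1}f'\in\QQ/\ZZ$, and similarly for $K(\tilde G)$. By \eqref{intertwine}, the maps $\pi$ and $\pi^t$ are adjoint for these pairings. Since $\pi:K(\tilde G)\to K(G)$ is surjective, $\pi^t$ is injective, and $K(G_\beta)=\coker\pi^t$ is Pontryagin dual to $\ker\pi$. In particular $K(G_\beta)\cong\ker\pi$ as abelian groups. This is the duality argument of \cite{RT}, and it gives \eqref{ses} for every covering.

\subsection{Laplacians over the $p$-adic integers}

We will build coverings by approximating $p$-adic matrices. Symmetric $p$-adic matrices also serve as models for Laplacians in \cite{CKLPW}.

\begin{definition}
Fix an $m$-to-one map of finite sets $\tilde V\to V$. A {\it $p$-adic Laplacian} is a symmetric matrix $\tilde L\in\ZZ_p^{\tilde V\times\tilde V}$ that commutes with $J$ and has kernel $\ZZ_p\one$. It is {\it even} if the diagonal entries of $(J-1)\tilde L$ lie in $2\ZZ_p$, which is automatic for odd $p$.
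\end{definition}

Such a matrix preserves $\ker J=\ker\pi$, so it determines a symmetric $L$ satisfying \eqref{intertwine}. All of the constructions above then make sense over $\ZZ_p$, and attach to $\tilde L$ a triple $(A,M,K)$ of finite $p$-groups.

\begin{lemma}\label{approx}
\ 
\begin{enumerate}
\item[(a)] The Laplacian of a covering is even. Conversely, the triple of any even $p$-adic Laplacian is realized by an $m$-sheeted covering.
\item[(b)] Let $H$ act simply transitively on each fiber. If a $p$-adic Laplacian commutes with $H$ and has entries in $2\ZZ_p$, then its triple of $H$-modules is realized by a regular covering with group $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a covering, the diagonal entry of $(1-J)\tilde L$ at $v$ counts the nonloop edges joining $v$ to its own fiber. This is twice the number of loops at $\pi(v)$ minus twice the number of loops at $v$, so it is even.

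For the rest, it suffices to find coverings whose Laplacians $\tilde L'$ are arbitrarily close to the given $\tilde L$. Indeed, $\tilde L^{-1}\tilde L'$ is then an automorphism of the $p$-adic lattice $\tilde X$, so $\tilde L'\tilde X=\tilde L\tilde X$, and this sublattice of $\tilde Y$ determines the triple. As row sums vanish, only the off-diagonal entries need to be approximated.

(a) The block of $-\tilde L$ between two distinct fibers has all row and column sums equal. Approximate it by an integer matrix with the same property, and add a large multiple of a high power of $p$ to every entry to make it positive. By K\"onig's theorem the result is a sum of permutation matrices, each of which covers one edge of the base.

Within a fiber, approximate the off-diagonal entries of $-\tilde L$ symmetrically by positive integers, chosen even if $p$ is odd. The resulting graph on the fiber has even degrees; for $p=2$ this is because $\tilde L$ is even. Add loops to make it regular. By Petersen's theorem it is a union of $2$-factors, each of which covers one loop of the base.

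(b) For $v\ne v'$, approximate $-\frac12\tilde L_{vv'}$ by positive integers that are symmetric in $v,v'$ and $H$-invariant, and draw that many edges oriented from $v$ to $v'$. Then $H$ acts freely on vertices and edges, preserving orientations.

In both cases any two vertices are adjacent, so the graph is connected.
\end{proof}

\section{Splittings for regular coverings}\label{splitting}

Throughout this section $\Lambda:=\ZZ_pH$, and $J$ is identified with $\sum_hh\in\Lambda$.

\subsection{The criterion}

Write $P=\Lambda\varepsilon$, where $\varepsilon$ is a primitive idempotent of augmentation $1$. Then $J=J\varepsilon$ lies in $P$ and spans a $\ZZ_p$-direct summand of it. Because $\FF_pH$ is a symmetric algebra, the socle of $P/pP$ is simple \cite[\S1.6]{Benson}, so it is the line spanned by $J$. The proof below adapts the familiar argument that an $\FF_pH$-module not killed by $J$ has a projective summand.

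\begin{proof}[Proof of Theorem~\ref{split-thm}]
Let $M=\Syl_pK(\tilde G)$ and $K=\Syl_pK(G)$, so that $P\otimes K(G)=P\otimes K$.

Assume (a), and let $s:K\to M$ be an additive section of $\pi$. Its adjoint $s^*:M\to K$ satisfies $s^*\pi^t=1$. Define $\Lambda$-linear maps
$$
\begin{aligned}
\sigma&:P\otimes K\to M,&\sigma(\lambda\otimes x)&=\lambda\,s(x),\\
\tau&:M\to P\otimes K,&\tau(z)&=\sum_{h\in H}h\varepsilon\otimes s^*(h^{-1}z).
\end{aligned}
$$
For $x\in K$ one has $\sigma(J\otimes x)=\pi^t\pi s(x)=\pi^tx$. This element is fixed by $H$, so $\tau\sigma(J\otimes x)=J\otimes x$. The socle of $P\otimes K$ lies in its $p$-torsion $(P/pP)\otimes K[p]$, and therefore equals $J\otimes K[p]$. Thus $\tau\sigma$ is injective on the socle. It is then injective, hence bijective, and (c) follows.

Clearly (c) implies (b). Assume (b), and identify the given submodule with $P\otimes K$. The operator $J=\pi^t\pi$ sends $\varepsilon\otimes x$ to $J\otimes x$, which is nonzero for $x\ne0$. So $x\mapsto\pi(\varepsilon\otimes x)$ is an injective endomorphism of the finite group $K$. Hence $\pi$ maps the subgroup $\varepsilon\otimes K$ isomorphically onto $K$, giving (a).

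The last assertion follows from (c), since $P$ is free over the group ring of a Sylow $p$-subgroup.
\end{proof}

\subsection{How far the sequence is from splitting}

\begin{proposition}\label{distance}
For an $m$-sheeted covering, let $d_1,d_2,\ldots$ and $d'_1,d'_2,\ldots$ be the invariant factors of $K(\tilde G)$ and of $K(G_\beta)\oplus K(G)$, in decreasing order and padded with ones. Then $d_i\mid md'_i$ and $d'_i\mid md_i$ for all $i$.

If the covering is regular, then the class of $K(\tilde G)$ in $\operatorname{Ext}^1_{\ZZ H}(K(G),\ker\pi)$ has order exactly $\gcd(m,\exp K(G))$.
\end{proposition}

\begin{proof}
Consider the maps $z\mapsto((m-J)z,\pi z)$ and $(a,x)\mapsto a+\pi^tx$ between $K(\tilde G)$ and $\ker\pi\oplus K(G)$. Both composites are multiplication by $m$. So $m$ times either group is a subquotient of the other. The first assertion follows, because the invariant factors of a subquotient divide those of the group.

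An integer $n$ kills the extension class if and only if $\pi s=n$ for some $H$-linear $s:K(G)\to K(\tilde G)$. Taking $s=\pi^t$ and $s=0$ shows that $m$ and $\exp K(G)$ kill it. Conversely, any such $s$ has $n\pi^t=Js=ms$. Apply this to an element of order $\gcd(m,\exp K(G))$. As $\pi^t$ is injective, that order divides $n$.
\end{proof}

\begin{proposition}
For every finite group $H$ and every prime $p$ dividing $|H|$, there are two regular coverings with group $H$ whose modules $\Syl_pK(G)$ and $\Syl_pK(G_\beta)$ agree, such that the first splits at $p$, while in the second $d_1/d_1'$ has $p$-part $|H|_p$.
\end{proposition}

\begin{proof}
Let $q$ be a power of $p$ lying in $2m\ZZ_p$. For $\alpha,\gamma\in\{q,pq\}$, put $a(\alpha,\gamma):=\alpha+(\gamma-\alpha)J/m$. This is a central element of $2\Lambda$, with augmentation $\gamma$ and with image $\alpha$ in $\bar\Lambda:=\Lambda/\ZZ_pJ$. Let $a_0:=2(m-J)$, let $(a_1,a_2)$ be either $(a(q,q),a(pq,pq))$ or $(a(q,pq),a(pq,q))$, and apply Lemma~\ref{approx}(b) to
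$$
\tilde L=\begin{pmatrix}a_0+a_1+a_2&-a_1&-a_2\\-a_1&a_1&0\\-a_2&0&a_2\end{pmatrix}.
$$
If $v_0,v_1,v_2$ is the standard basis of $\Lambda^3$, then passing to the basis $v_0,v_1-v_0,v_2-v_0$ gives
$$
M=C_0\oplus\Lambda/a_1\Lambda\oplus\Lambda/a_2\Lambda.
$$
Here $C_0$ is the augmentation ideal modulo $a_0\Lambda$, and is killed by $2m$. Both choices have $K=\ZZ/q\oplus\ZZ/pq$ and $A=C_0\oplus\bar\Lambda/q\bar\Lambda\oplus\bar\Lambda/pq\bar\Lambda$, so $A\oplus K$ has exponent $pq$.

The first choice has $M=C_0\oplus(\Lambda\otimes K)$, and splits. For the second, the coefficient of any $h\ne1$ in $a_1^{-1}\in\QQ_pH$ is $(1-p)/(pqm)$. So the exponent of $M$ is at least $pq|H|_p$, and Proposition~\ref{distance} gives equality.
\end{proof}

\section{Gluing the two Laplacians}\label{gluing}

Here we use fiber products in the manner of Milnor \cite[\S\S2--3]{Milnor}. The natural maps
\begin{equation}\label{fiber}
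\tilde X\longrightarrow X\times_{X/mX}X_\beta,\qquad\tilde Y\longrightarrow Y\times_{Y/mY}Y_\beta
\end{equation}
are isomorphisms. Indeed, $\pi$ carries the kernel $\pi^tX$ of the surjection $\tilde X\to X_\beta$ isomorphically onto $mX$, and likewise for $Y$.

\begin{proof}[Proof of Theorem~\ref{formula-thm}]
The kernel of $\pi:K(\tilde G)[d]\to K(G)[d]$ is isomorphic to $K(G_\beta)[d]$. So the left side of the formula is the order of the cokernel of this map.

Let $\Gamma,\Gamma_\beta,\tilde\Gamma$ be the groups of solutions $(x,f)$ to $Lx=df$, to $L_\beta x=df$, and to $\tilde Lx=df$. Sending $(x,f)$ to the class of $f$ maps $\Gamma$ onto $K(G)[d]$, and $\tilde\Gamma$ onto $K(\tilde G)[d]$. The kernel of the first map is $\{(dz,Lz):z\in X\}$, which lies in $\pi\tilde\Gamma$. Hence the cokernel in question is $\Gamma/\pi\tilde\Gamma$.

By \eqref{fiber}, $\tilde\Gamma$ is the fiber product of $\Gamma$ and $\Gamma_\beta$ over $X/mX\oplus Y/mY$. Thus $\pi\tilde\Gamma$ consists of the elements of $\Gamma$ whose reductions lie in $\LL_d(G_\beta)$. This gives
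$$
\Gamma/\pi\tilde\Gamma\cong\LL_d(G)/\bigl(\LL_d(G)\cap\LL_d(G_\beta)\bigr).
$$
Finally, a finite abelian group is determined by the orders of its $d$-torsion subgroups.
\end{proof}

The proof applies without change to $p$-adic Laplacians.

\section{Primes dividing the number of sheets exactly once}\label{once}

In this section all lattices are taken over $\ZZ_p$, and $m\ZZ_p=p\ZZ_p$. We treat two settings together, each with a discrete valuation ring $\OO$, a uniformizer $\varpi$, and the integer $e:=\val(p)$, where $\val(\varpi)=1$.
\begin{enumerate}
\item[{\sf Setting 1.}] Arbitrary $p$-adic Laplacians. Here $\OO=\ZZ_p$, $\varpi=p$, $e=1$, and conjugation is trivial.
\item[{\sf Setting 2.}] Those commuting with $H=\ZZ/p$, for $m=p$ odd. Here $\OO=\ZZ_p[\zeta]$, $\varpi=\zeta-\zeta^{-1}$, $e=p-1$, and $\bar\zeta=\zeta^{-1}$.
\end{enumerate}
The plan is to replace $\tilde L$ by two forms, to extract from each a flag in the $\FF_p$-vector space $B:=X/pX$, and to compare the two flags. Pairs of flags also underlie the classification of modules over fiber products of valuation rings, due to Nazarova and Roiter \cite{NR} and Levy \cite{Levy}, although we will not need that classification.

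\subsection{A Laplacian as a pair of forms}

Identify $Y/pY$ with $B^*$, and let $g:X_\beta\to B$ be the map induced by $\pi$. The $\OO$-module $X_\beta$ is free of rank $\dim B+u$, where
$$
u=(m-2)|V|+1\ \text{ in Setting 1},\qquad u=1\ \text{ in Setting 2}.
$$
In Setting 2, choosing a base point in each fiber identifies $X_\beta$ with $\OO^V$, and $Y_\beta$ with $\{f\in\OO^V:\sum_vf_v\in\varpi\OO\}$. Pair $f\in Y_\beta$ with $x\in X_\beta$ by
$$
\langle f,x\rangle:=\frac{f\cdot(m-J)x}{m-1}\ \text{ in Setting 1},\qquad
\langle f,x\rangle:=\sum_vf_v\bar x_v\ \text{ in Setting 2}.
$$
Define $\Phi^+(x,x'):=Lx\cdot x'$ on $X$, and $\Phi^-(x,x'):=\langle L_\beta x,x'\rangle$ on $X_\beta$.

\begin{proposition}\label{pair}
\ 
\begin{enumerate}
\item[(a)] The pairing identifies $Y_\beta$ with the module of conjugate-linear maps $X_\beta\to\OO$ that send $\ker g$ into $\varpi\OO$. The map $Y_\beta\to B^*$ becomes reduction modulo $\varpi$.
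\item[(b)] The pairs $(\Phi^+,\Phi^-)$ that arise are exactly those in which $\Phi^+$ is symmetric, $\Phi^-$ is Hermitian, both have nonzero determinant, and $\Phi^-(x,x')\equiv\Phi^+(gx,gx')\pmod\varpi$ for all $x,x'$.
\item[(c)] For $p=2$, the Laplacian is even if and only if $\Phi^+(x^+,x^+)\equiv\Phi^-(x^-,x^-)\pmod4$ whenever $x^+\in X$ and $x^-\in X_\beta$ have the same image in $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
In Setting 2, part (a) is immediate from $\ker g=\varpi\OO^V+\OO\one$. Part (b) holds because $\ZZ_pH=\ZZ_p\times_{\FF_p}\OO$, and symmetric matrices commuting with $H$ are the same as Hermitian matrices over $\ZZ_pH$.

In Setting 1, \eqref{fiber} identifies $\ker g$ with the kernel of the surjection $\pi:\tilde X\to X$. Dualizing, the dot product identifies $Y_\beta$ with $\Hom(\ker g,\ZZ_p)$. On this kernel $\langle f,x\rangle=\frac m{m-1}f\cdot x$, so $\langle\ ,\ \rangle$ identifies $Y_\beta$ with $\Hom(\ker g,p\ZZ_p)$. Since $pX_\beta\subset\ker g$ and $\langle f,x\rangle\equiv\pi f\cdot\pi x\pmod p$, this proves (a).

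Pull $\Phi^\pm$ back to $\tilde X$, and regard matrices as bilinear forms. Then $\Phi^+=J\tilde L$ and $(m-1)\Phi^-=(m-J)\tilde L$, so that
$$
\tilde L=\frac{\Phi^++(m-1)\Phi^-}m,\qquad(J-1)\tilde L=\frac{m-1}m\,(\Phi^+-\Phi^-).
$$
For any symmetric $\Phi^\pm$ with nonzero determinants, the first formula defines a nondegenerate form on $\tilde X\otimes\QQ_p$ for which $J$ is self-adjoint, and from which $\Phi^\pm$ are recovered. It is integral exactly when the congruence in (b) holds. The second formula and \eqref{fiber} give (c).
\end{proof}

\subsection{Decomposing a form into blocks}

Call a basis of $X_\beta$ {\it adapted} if it consists of {\it glued} vectors, which $g$ maps to a basis of $B$, and $u$ {\it unglued} vectors, which lie in $\ker g$. One obtains such a basis by lifting a suitable basis of $X_\beta/\varpi X_\beta$. Give glued vectors the weight $w=0$, and unglued vectors the weight $w=\frac12$.

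\begin{definition}
A set of vectors from an adapted basis is a {\it block of level $y$} for $\Phi^-$ in either of these cases.
\begin{itemize}
\item {\it Pure block.} Here $y\in\ZZ$, all the vectors have the same weight $w$, and their Gram matrix is $\varpi^{y+2w}$ times a matrix invertible over $\OO$.
\item {\it Mixed block.} Here $\ell:=y+\frac12\in\ZZ$, and there are a glued vector $z$ and an unglued vector $z'$, with
$$
\val\Phi^-(z,z')=\ell,\qquad\val\Phi^-(z,z)\ge\ell,\qquad\val\Phi^-(z',z')\ge\ell+1.
$$
\end{itemize}
\end{definition}

Levels are nonnegative, because $\Phi^-(X_\beta,\ker g)\subset\varpi\OO$. The next lemma is a weighted version of the Jordan splitting of a Hermitian lattice \cite{Jacobowitz}.

\begin{lemma}\label{blocks}
Some adapted basis is a union of mutually orthogonal blocks, each of size one or two.
\end{lemma}

\begin{proof}
Start with any adapted basis $(z_i)$, with weights $w_i$, and let $y$ be the minimum of $\val\Phi^-(z_i,z_j)-w_i-w_j$. If it is attained with $i=j$, select $z_i$. Otherwise select a pair $z_i,z_j$ attaining it. The selected vectors form a block of level $y$, and the $(i,j)$ entry of the inverse of its Gram matrix has valuation at least $-y-w_i-w_j$.

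The orthogonal projection of any other $z_l$ onto the span of the block is therefore $\sum\alpha_iz_i$ with $\val\alpha_i\ge w_l-w_i$. Valuations are integers, so $\alpha_i\in\OO$, and $\alpha_i\in\varpi\OO$ when $z_l$ is unglued and $z_i$ is glued. Subtracting these projections thus leaves the basis adapted. Now repeat with the remaining vectors.
\end{proof}

\begin{lemma}\label{read}
Suppose an adapted basis is a union of mutually orthogonal blocks, and let its glued vectors $z_i$ have levels $y_i$.
\begin{enumerate}
\item[(a)] $A\cong\bigoplus_iT(y_i)\oplus C$, where $C$ has one summand $\OO/\varpi^y$ for each unglued vector in a pure block of level $y$.
\item[(b)] For $k\ge1$ let $B_k^-$ be the span of the $gz_i$ with $y_i\ge ke$. Then
\begin{equation}\label{lagr}
\LL_{p^k}(G_\beta)=\{(x,f)\in B\oplus B^*:x\in B_k^-,\ f|_{B_k^-}=\phi_k^-(x,\cdot)\},
\end{equation}
where $\phi_k^-$ is the symmetric form on $B_k^-$ given by $\phi_k^-(gz_i,gz_j)=p^{-k}\Phi^-(z_i,z_j)\bmod\varpi$. Its radical is the span of the $gz_i$ with $y_i>ke$.
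\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{pair}(a), we may take as coordinates of $f\in Y_\beta$ the values $\langle f,z\rangle$ for $z$ glued and $\langle f,z'\rangle/\varpi$ for $z'$ unglued. Both assertions can then be checked one block at a time.

On a pure block, $L_\beta$ is $\varpi^y$ times an invertible matrix, which gives (a). An unglued pure block contributes nothing to $B\oplus B^*$. For a glued one, the solutions of $L_\beta x=p^kf$ reduce to all pairs $(x,0)$ if $y>ke$, to all pairs $(0,f)$ if $y<ke$, and to the graph of the nondegenerate form $\phi_k^-$ if $y=ke$.

On a mixed block, write $a=\Phi^-(z,z)$, $t=\Phi^-(z,z')$ and $a'=\Phi^-(z',z')$. Then
$$
L_\beta(\alpha z+\alpha'z')=\bigl(\alpha a+\alpha'\bar t,\ (\alpha t+\alpha'a')/\varpi\bigr).
$$
The entries of this matrix have least valuation $\ell-1$, and its determinant has valuation $2\ell-1$. So its cokernel is $T(y)$. If $ke\le\ell-1$, then every $x$ occurs in a solution, and $\langle f,z\rangle\in\varpi\OO$. If $ke\ge\ell$, then every $f$ occurs, and the second coordinate forces $\alpha\in\varpi\OO$. The solutions therefore reduce to all pairs $(x,0)$ in the first case and to all pairs $(0,f)$ in the second, as required.
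\end{proof}

Both lemmas apply equally to $\Phi^+$ on $X$, over $\ZZ_p$ with $e=1$ and with no unglued vectors. The positive levels are then $\mu_1,\ldots,\mu_r$, and $\LL_{p^k}(G)$ is described as in \eqref{lagr} by a subspace $B_k^+$ and a form $\phi_k^+$.

\subsection{The rank of a difference of two forms}

\begin{lemma}\label{rank}
Let an $\FF_p$-vector space have a basis with $\sN,\sS,\sE,\sW,\sO$ vectors of types $N,S,E,W,O$, respectively. Let $\phi^+$ be a nondegenerate symmetric form on the span of types $N,O,S$, and $\phi^-$ one on the span of types $E,O,W$. Extend both by zero, and let $\psi$ be the restriction of $\phi^+-\phi^-$ to the span $U$ of types $N,O,E$.
\begin{enumerate}
\item[(a)] The possible ranks $\rho$ of $\psi$ are the integers with
\begin{equation}\label{range}
\max(\sN-\sS,0)+\max(\sE-\sW,0)\le\rho\le\sN+\sE+\sO,
\end{equation}
except that $\rho=0$ is forced when $p=2$, $\sO=1$ and $\sN=\sS=\sE=\sW=0$.
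\item[(b)] Let $p=2$ and $\sW=0$. The possible ranks of an alternating $\psi$ are the even integers satisfying \eqref{range}, with two exceptions. No rank is possible when $\sO=0$ and $\sE$ is odd, and $\rho=0$ is forced when $\sO=2$ and $\sN=\sS=\sE=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\sf The restrictions.} The upper bound is $\dim U$. Let $U_N,U_E$ be the spans of types $N,E$. A vector of $U_N$ in the radical of $\psi$ is $\phi^+$-orthogonal to types $N$ and $O$, so such vectors form a space of dimension at most $\sS$. Thus the image of $U_N$ in $U/\operatorname{rad}\psi$ has dimension at least $\max(\sN-\sS,0)$, and similarly for $U_E$. These images are orthogonal in a nondegenerate space of dimension $\rho$, which gives the lower bound.

Over $\FF_2$ there is only one nondegenerate form on a line, and two invertible symmetric $2\times2$ matrices with the same diagonal are equal. This explains the two cases where $\rho=0$ is forced. If $\sO=\sW=0$, then $\psi$ is nondegenerate on $U_E$, so it can be alternating only if $\sE$ is even.

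\smallskip\noindent
{\sf The pieces.} We build $\phi^\pm$ as orthogonal sums of the pieces below and their mirror images, obtained by exchanging $N\leftrightarrow E$, $S\leftrightarrow W$ and $\phi^+\leftrightarrow\phi^-$. Each word lists the types of vectors $1,2,\ldots$, and $[ij]$ is the symmetric matrix with ones in positions $(i,j)$ and $(j,i)$ only. The last row on the left is for odd $p$, and the right-hand table is for $p=2$. A star means that $\psi$ is alternating.
$$
\begin{array}[t]{l|c|c|c}
&\phi^+&\phi^-&\rho\\ \hline
N&[11]&&1\\
S^*&[11]&&0\\
NS^*&[12]&&0\\
O^*&[11]&[11]&0\\
O&[11]&-[11]&1
\end{array}
\qquad
\begin{array}[t]{l|c|c|c}
&\phi^+&\phi^-&\rho\\ \hline
SO&[12]&[22]&1\\
OO&[12]+[22]&[12]&1\\
OO&[12]+[22]&[11]+[12]&2\\
OOO&I&[11]+[12]+[23]&3\\
NN^*&[12]&&2\\
NO^*&[12]+[22]&[22]&2\\
NEO^*&[13]&[23]&2\\
SOO^*&[12]+[33]&[23]+[33]&2\\
OOO^*&[12]+[33]&[12]+[23]+[33]&2\\
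NOOO^*&[12]+[23]+[34]+[44]&[23]+[44]&4\\
(O^j)^*,\ j=4,6&I&I+\sum_{i<j}[i,i+1]&j
\end{array}
$$

\smallskip\noindent
{\sf Construction for (a).} The first four pieces and their mirror images give every value in \eqref{range} up to $\sN+\sE$. Now let $\rho=\sN+\sE+j$ with $1\le j\le\sO$. For odd $p$, use $j$ pieces $O$ of rank one. For $p=2$ and $j\ge2$, use pieces $OO$ and $OOO$ of full rank on $j$ of the vectors. For $p=2$ and $j=1$, use the piece $OO$ of rank one, or $NO^*$, or $SO$, or a mirror image; one of these is available outside the exceptional case. Treat all remaining vectors singly, using $O^*$ for type $O$.

\smallskip\noindent
{\sf Construction for (b).} Only starred pieces and their mirror images are used. Leftover vectors of types $S$ and $O$ are treated singly, and those of types $N$ and $E$ in pairs. Put $\sN':=\min(\sN,\rho-\sE)$, and begin with $\sN-\sN'$ pieces $NS^*$, which \eqref{range} allows. Put $j:=\rho-\sN'-\sE$, so that $0\le j\le\sO$.

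If $j=0$, then $\sN'\equiv\sE\pmod2$. If both are even we are done. If both are odd, then $\sO\ge1$, and we use one piece $NEO^*$.

If $j\ge1$, then $\sN'=\sN$. Use one $NO^*$ if $\sN$ is odd, and one $EO^*$ if $\sE$ is odd. Subtracting the number of these pieces from $j$ leaves an even number $j'\ge0$. If $j'\ne2$, finish with pieces $(O^4)^*$ and $(O^6)^*$. If $j'=2$ and a piece $NO^*$ or $EO^*$ has been used, enlarge it to $NOOO^*$ or $EOOO^*$. Otherwise $j=2$ and $\sN,\sE$ are even. Then use two pieces $NO^*$, or two pieces $EO^*$, or one $SOO^*$, or one $OOO^*$. One of these choices is available unless $\sO=2$ and $\sN=\sS=\sE=0$.
\end{proof}

\subsection{Proof of Theorems~\ref{list-thm} and \ref{cyclic-thm}}

\ 

\smallskip\noindent
{\sf Step 1: a formula for $\delta_k$.}
Given a $p$-adic Laplacian, decompose $\Phi^+$ and $\Phi^-$ into blocks. Each decomposition filters $B$ by level. Two flags in a vector space are both spanned by subsets of a single basis, so choose such a basis $(b_i)$, and let $\mu_i$ and $y_i$ be the two levels of $b_i$. On either side, the subspace of positive level is the radical of the common reduction of $\Phi^\pm$ to $B$. Hence $\mu_i>0$ if and only if $y_i>0$. Number the basis so that this happens for $i\le r$. Lemma~\ref{read}(a) then gives a decomposition \eqref{decomp}.

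Fix $k\ge1$, and sort the $b_i$ by the position of the point $(\mu_i,y_i/e)$ relative to $(k,k)$. Let $\psi_k$ be the restriction of $\phi_k^+-\phi_k^-$ to $B_k^+\cap B_k^-$, and let $\rho_k$ be its rank. By \eqref{lagr}, a vector $x$ occurs in a pair $(x,f)\in\LL_{p^k}(G)\cap\LL_{p^k}(G_\beta)$ exactly when $x\in\operatorname{rad}\psi_k$. In that case $f$ is prescribed on $B_k^++B_k^-$ and is otherwise arbitrary. Since $\dim\LL_{p^k}(G)=\dim B$, Theorem~\ref{formula-thm} gives
\begin{equation}\label{delta}
\delta_k=\dim(B_k^++B_k^-)-\dim(B_k^+\cap B_k^-)+\rho_k=\sQ_k+\sS_k+\sW_k+\rho_k.
\end{equation}
Basis vectors in the open northeast quadrant lie in the radicals of both $\phi_k^\pm$. So $\rho_k$ is a rank of the kind considered in Lemma~\ref{rank}, and \eqref{delta} turns \eqref{range} into \eqref{ineq}.

\smallskip\noindent
{\sf Step 2: the remaining conditions are necessary.}
Suppose the Laplacian comes from a covering, and take blocks of size at most two. Note that $c$ counts the unglued vectors of positive level.

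Let $p=2$. Proposition~\ref{pair}(c) with $x^+=0$ shows that $4\mid\Phi^-(z',z')$ for each unglued $z'$. So unglued blocks of level zero have size two, and $u-c$ is even and nonnegative. As $u$ is odd, and equals $1$ when $m=2$, this gives condition (i) of Theorem~\ref{list-thm}. Next lift any $x\in B_1^+\cap B_1^-$, on each side, to a combination of glued vectors of level at least one. Proposition~\ref{pair}(c) gives $\phi_1^+(x,x)=\phi_1^-(x,x)$, so $\psi_1$ is alternating. Since $\sW_1=0$, conditions (ii) and (iii) follow from \eqref{delta} and Lemma~\ref{rank}.

In Setting 2, nonzero elements of $\OO$ fixed by conjugation have even valuation. So a block of size one has even level if it is glued, and odd level if it is unglued. Glued vectors of odd level therefore come in pairs. The unique unglued vector either lies in a mixed block, and then $C=0$, or forms a block by itself, and then $C$ is cyclic of odd length. This is condition (ii) of Theorem~\ref{cyclic-thm}.

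\smallskip\noindent
{\sf Step 3: the conditions are sufficient.}
Suppose \eqref{decomp} satisfies the stated conditions. Choose $V$ so large that $\dim B\ge r$ and $u\ge c$. Choose a basis $(x_i)$ of $X$, and an adapted basis of $X_\beta$ whose glued vectors $z_i$ have the same images $b_i\in B$ as the $x_i$. Attach the point $(\mu_i,y_i/e)$ to $b_i$ for $i\le r$.

For each $k\ge1$, Lemma~\ref{rank} provides nondegenerate forms $\phi_k^+$ on the span of the $b_i$ with $\mu_i=k$, and $\phi_k^-$ on the span of the $b_i$ with $y_i=ke$, for which $\rho_k=\delta_k-\sQ_k-\sS_k-\sW_k$. When $p=2$ we may take $\psi_1$ alternating. Lift these forms to symmetric integer matrices.

Let $\Phi^+$ be the orthogonal sum of the matrices $p^k\phi_k^+$, and of the identity matrix on the $x_i$ with $i>r$. Let $\Phi^-$ be the orthogonal sum of the following blocks.
\begin{itemize}
\item On the $z_i$ with $i>r$, use the identity matrix. On those with $y_i=ke$, use $p^k\phi_k^-$.
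\item Other integers $y_i=y$ occur only in Setting 2. Use $(\varpi^y)$ if $y$ is even. If $y$ is odd, pair up the vectors and use $\left(\begin{smallmatrix}0&\varpi^y\\ \bar\varpi^y&0\end{smallmatrix}\right)$.
\item If $y_i=\ell-\frac12$, pair $z_i$ with an unglued vector and use $\left(\begin{smallmatrix}a&\varpi^\ell\\ \bar\varpi^\ell&0\end{smallmatrix}\right)$. Here $a=0$, except that $a=\Phi^+(x_i,x_i)$ when $p=2$ and $\ell=1$.
\item For each cyclic summand $\OO/\varpi^j$ of $C$, with $j\ge1$, use $(\varpi^{j+1})$ on an unglued vector. In Setting 2 this is Hermitian because $j$ is odd.
\item There remain $u-c$ unglued vectors, and none in Setting 2. For odd $p$ use $(p)$ on each. For $p=2$ their number is even, and we use $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$ on pairs.
\end{itemize}
Apart from the identity blocks, both forms vanish modulo $\varpi$. By Proposition~\ref{pair}(b) they come from a $p$-adic Laplacian. By Lemma~\ref{read}, its outer groups are $A$ and $K$. By \eqref{delta}, it has the prescribed $\delta_k$, so its middle group is $M$.

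It remains to check evenness when $p=2$. The bilinear form $\Phi^+-\Phi^-$ on the fiber product $\tilde X$ takes even values, so its diagonal is additive modulo $4$. Thus Proposition~\ref{pair}(c) need only be tested on the generators $(2x_i,0)$, $(0,z')$ for $z'$ unglued, and $(x_i,z_i)$. The first two kinds pass by inspection, as does $(x_i,z_i)$ for $i>r$. For $i\le r$, use the choice of $a$ if $y_i=\frac12$, and the fact that $\psi_1$ is alternating if $y_i\ge1$.

Lemma~\ref{approx} now provides the required covering. \qed

\begin{remark}
For odd $p$, taking $y_i=\mu_i$, $C=0$ and all $\delta_k=0$ in Theorem~\ref{list-thm} gives an $m$-sheeted covering with $A\cong K$ and $M\cong K^2$. Its sequence splits at $p$, because $M[p^k]\to K[p^k]$ is onto for every $k$. So the last assertion of Theorem~\ref{split-thm} fails for irregular coverings.
\end{remark}

\section{Application: double covers when $\Syl_2K(G)$ is cyclic}\label{application}

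When $r=1$ the inequalities reduce to a short table. Write $(a_1,a_2,\ldots)$ for $\ZZ/2^{a_1}\oplus\ZZ/2^{a_2}\oplus\cdots$.

\begin{corollary}
Let $a\ge1$. Among double covers with $\Syl_2K(G)\cong\ZZ/2^a$, exactly the following pairs occur:
$$
\begin{array}{c|c|l}
\Syl_2K(G_\beta)&\Syl_2K(\tilde G)&\\ \hline
(a,j)&(a,a,j)&j\ge1\\
(b,j)&(\min(a,b)-1,\ \max(a,b)+1,\ j)&j\ge1,\ \ a\ne b,\ \ \min(a,b)\ge2\\
(b,b+1)&(a+1,b,b)&0\le b<a\\
(b,b+1)&(a-1,b+1,b+1)&2\le a\le b
\end{array}
$$
\end{corollary}

\begin{proof}
There is a single point $(a,y)$. Since $c=1$, either $y=b$ is a positive integer and $C=\ZZ/2^j$ with $j\ge1$, or $y=b+\frac12$ and $C=0$.

If $y=a$, then \eqref{ineq} and condition (iii) of Theorem~\ref{list-thm} make every $\delta_k$ zero, which gives the first row. If $y\ne a$, then \eqref{ineq} says that $\delta_k=1$ for the integers $k$ in the closed interval between $a$ and $y$, and $\delta_k=0$ otherwise. If those integers are $k_0,\ldots,k_1$, then $M$ is obtained from $A\oplus K$ by lowering one exponent $k_0$ by one and raising another exponent $k_1$ by one. Condition (ii) excludes exactly the points with $y\ne a$ and $\min(a,y)=1$. The points that remain give the other three rows.
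\end{proof}

\end{document}
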